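# Robust onset of unstable dimension variability at infinite period in smooth systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A chaotic set has unstable dimension variability (UDV) when its periodic orbits differ in their number of unstable directions. Pereira *et al.* found that the period of the first orbits to change their unstable dimension can diverge at the onset of UDV, but their examples rest on a discontinuous transversal multiplier. We prove that such an onset occurs in real-analytic systems with any number of transversal directions, and that it survives every small smooth perturbation preserving the invariant subspace. Up to and including the critical parameter, all periodic orbits have the same unstable dimension, with Lyapunov exponents uniformly bounded away from zero. At every sufficiently small distance $\epsilon$ past it there is UDV, and the least period of the new orbits is of order $\ln(1/\epsilon)$. With invertible transversal dynamics, the scenario realizes every transition from $\nu$ to $\nu+1$ unstable transversal directions with $\nu\ge1$. An onset with such an exponent gap is impossible for $\nu=0$.

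## I. INTRODUCTION

The usual way to locate the onset of unstable dimension variability is to follow a few short periodic orbits and wait for one of them to bifurcate. We show that this procedure fails for an open set of smooth systems. In these systems no periodic orbit is even close to marginal at the onset, and yet orbits with a different unstable dimension exist immediately afterwards. They are long, and their period grows logarithmically as the onset is approached. The cause is geometric: a zero of the transversal multiplier enters the attractor through its boundary, which periodic orbits can approach only at a limited rate. All results are proved analytically.

UDV is a form of non-hyperbolicity [1, 2] that obstructs the shadowing of numerical trajectories [3]. Its onset is commonly attributed to the bifurcation of a periodic orbit [4, 5] or to a crisis [6]. Pereira *et al.* [7] described another possibility. For a Bernoulli or cat map driving a transversal variable with multiplier $\alpha x$, the period of the orbits losing transversal stability diverges as $\alpha\downarrow1$. They derived this for the Bernoulli map, where their formula gives a period of order $1/(\alpha-1)$. Since $x$ is taken modulo one, that multiplier jumps at the fixed point, and the long orbits approach the fixed point from the side where the multiplier is largest.

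For regular, nonvanishing scalar multipliers, the known results make an infinite-period onset exceptional. The threshold is an extremal time average, which Hunt and Ott conjectured to be typically attained on a periodic orbit [8]. Bousch found non-periodic optima for a null set of parameters in an analytic family [9]. Contreras proved that periodic optima are generic for Lipschitz functions over expanding maps [10]. Hao, Koval and Li recently proved that they are prevalent over subshifts of finite type [11].

Our mechanism is closer to a first tangency. Cao, Luzzatto and Rios showed that exponents can stay away from zero when a horseshoe loses hyperbolicity [12], and Velozo gave a linear cocycle with the same feature [13]. Our lower bounds use their idea that a close approach to a degenerate point is preceded by a long expanding stretch. Tangencies also create sinks of high period in narrow parameter windows [14], and they form part of the boundary of hyperbolicity for locally constant $SL(2,\mathbb R)$ cocycles [15]. Discontinuities of minimal growth rates are studied in Ref. [16].

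What we add is an open set of smooth families whose onset of UDV has infinite period, with the new orbits embedded in a transitive attractor of the invariant subspace. UDV holds for *every* parameter just past the onset, and we bound the period from both sides. We know of no earlier result of this kind.

Section II introduces the systems and Sec. III states the results. Sections IV and V treat the two sides of the onset, and Sec. VI deals with invertible transversal dynamics. Section VII concludes. Three technical lemmas are proved in the Appendix.

## II. THE SYSTEMS AND THEIR INVARIANT SET

We consider smooth families with an invariant subspace $\mathbf z=0$,

$$\xi_{n+1}=f(\xi_n,\alpha)+O(|\mathbf z_n|),\qquad \mathbf z_{n+1}=\mathbf A(\xi_n,\alpha)\mathbf z_n+O(|\mathbf z_n|^2),\tag{1}$$

where $\mathbf z\in\mathbb R^{N_\perp}$. Let $\mathbf M$ be the product of the matrices $\mathbf A$ around an orbit of period $n$. The *transversal exponents* of the orbit are $n^{-1}\ln|\Lambda|$, where $\Lambda$ runs over the eigenvalues of $\mathbf M$. Its *index* is the number of positive transversal exponents. All periodic orbits of $f$ below have one unstable direction, so UDV means that two indices coexist.

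The reference dynamics in the subspace is a Kaplan–Yorke map [17], that is, the Bernoulli map with one added contracting coordinate:

$$f_0(x,y)=(2x \bmod 1,\ \lambda y+\sin^2\pi x),\qquad \tfrac12<\lambda<1 .\tag{2}$$

It maps the annulus $\mathcal N=\{-1\le y\le 1+1/(1-\lambda)\}$ into its interior. We represent $x$ in $[-\frac12,\frac12]$ and write $\sigma=\ln(1/\lambda)$.

The unstable manifold of the fixed point $(0,0)$ contains the graph of

$$U(x)=\sum_{i\ge1}\lambda^{i-1}\sin^2(\pi x/2^i).$$

On $[-\frac12,\frac12]$ this function is even, strictly convex and increasing in $|x|$, and $U(2x)=\lambda U(x)+\sin^2\pi x$. We call the graph of $V_0=\min\{U,U(7/16)\}$ the *floor*, and $W_0=y-V_0(x)$ the *height*. The floor plays the role of a sub-action in ergodic optimization [9]. We have

$$W_0\circ f_0=\lambda W_0+\Delta_0(x),\qquad \Delta_0(x)=\sin^2\pi x+\lambda V_0(x)-V_0(2x \bmod 1).\tag{3}$$

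For $|x|\le\frac14$, $\Delta_0=\max\{0,U(2x)-U(7/16)\}$. For $|x|\ge\frac14$, we use $V_0(2x\bmod1)\le\cos^2\pi x+\lambda U(\frac12-|x|)$ and $V_0(x)\ge U(\frac12-|x|)$. Together these give

$$\Delta_0=0\ \text{ for }|x|\le\tfrac7{32},\qquad \Delta_0>0\ \text{ otherwise},\qquad \Delta_0\ge-\cos2\pi x .\tag{4}$$

The reference transversal matrix is $\mathrm{diag}(h,0,\dots,0)$, where $h(\xi,\alpha)$ is smooth. At some $\alpha=\alpha_0$ we require three conditions on the region $\mathcal R_0=\{\xi\in\mathcal N:W_0\ge0\}$.

- **(A)** $h$ is positive except at one point $\xi_0=(x_0,U(x_0))$, with $\frac14<x_0<\frac7{16}$. At that point $h=0$ and $\partial_\alpha h<0$.
- **(B)** $h\cdot(W_0\circ f_0)\ge\mu_0W_0$ for a constant $\mu_0>1$.
- **(C)** If $h_{\max}$ is the maximum of $h$ and $h_Q$ is its geometric mean on the period-two orbit of $f_0$, then

$$\frac{2\ln h_{\max}}{\ln2}+\frac{\ln h_Q}{\sigma}<1 .\tag{5}$$

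An explicit real-analytic model is

$$\lambda=0.95,\qquad h=\frac{21.2\,\tanh\{16\,[y+\psi(x)-\alpha]\}}{20-\cos2\pi x},\qquad \psi(x)=20\sin^2\pi(x-\tfrac38),\tag{6}$$

with $\alpha_0=\min(V_0+\psi)$. To verify the conditions, put $s=y+\psi-\alpha_0$. On $\mathcal R_0$ we have $s\ge W_0$ and $W_0\le21$. Also

$$\alpha_0\le U(3/8)\le\pi^2(3/8)^2/(4-\lambda)<0.46 .$$

If $s\le\frac14$, then $\psi<0.71<20\sin^2(\pi/16)$, so $\frac5{16}<x<\frac7{16}$. There $V_0+\psi=U+\psi$ is strictly convex, which gives (A). In the same region $h\ge4s\tanh4$ and $\Delta_0>0.38$, so $h\cdot(W_0\circ f_0)\ge1.5\,W_0$.

If $s\ge\frac14$, Eqs. (3) and (4) give $W_0\circ f_0\ge W_0(19.95-\cos2\pi x)/21$. Hence

$$h\cdot(W_0\circ f_0)\ge\frac{21.2}{21}\cdot\frac{18.95}{19}\,(\tanh4)\,W_0\ge1.006\,W_0 .$$

Thus (B) holds with $\mu_0=1.006$. Finally, $h_{\max}\le21.2/19$ and $h_Q\le21.2/20.5$, so the left side of (5) is less than $0.317+0.655<1$.

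## III. ONSET AT INFINITE PERIOD

We restrict the parameter to $|\alpha-\alpha_0|\le\alpha_1$. A family is *$\eta$-close* if, as functions of $(\xi,\alpha)$, $f-f_0$ has $C^1$ norm less than $\eta$ and $\mathbf A-\mathrm{diag}(h,0,\dots,0)$ has Lipschitz norm less than $\eta$. This property persists under all $C^2$-small perturbations of (1) that preserve $\mathbf z=0$. No skew-product structure is required.

Let $p(\alpha)$ be the least period of an orbit of $f$ in $\mathcal N$ whose index is not one. Following Ref. [7], let $\alpha_{\rm first}(p)$ be the infimum of the parameters at which some orbit of least period $p$ has index other than one.

**Theorem.** *Assume (A)–(C), and fix $N_\perp\ge1$, $\mu\in(1,\mu_0)$ and $\gamma>0$. There are $\alpha_1,\eta,\epsilon_0,\kappa>0$ such that every $\eta$-close family has a critical parameter $\alpha_c$, with $|\alpha_c-\alpha_0|<\alpha_1/2$, and the following properties.*

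*(i) For $\alpha\le\alpha_c$, every periodic orbit has index one. Its largest transversal exponent is at least $\ln\mu$, and the others are at most $-1$.*

*(ii) For every $\epsilon=\alpha-\alpha_c\in(0,\epsilon_0]$ there is UDV. The fixed point has index one, while some periodic orbit has all its transversal exponents below $-\kappa$. Moreover,*

$$\frac{1-\gamma}{\sigma}\le\frac{p(\alpha)}{\ln(1/\epsilon)}\le\frac{1+\gamma}{\sigma}\Big(1+\frac{\ln2}{\sigma}\Big).\tag{7}$$

*(iii) With $1/\sigma_*=1/\sigma+1/\ln2$, all large $p$ satisfy*

$$e^{-(1+\gamma)\sigma p}\le\alpha_{\rm first}(p)-\alpha_c\le e^{-(1-\gamma)\sigma_*p}.\tag{8}$$

For the model (6) and all its small perturbations, small $\epsilon$ and large $p$, this gives

$$19\ln\frac1\epsilon\le p(\alpha)\le284\ln\frac1\epsilon,\qquad e^{-0.052p}\le\alpha_{\rm first}(p)-\alpha_c\le e^{-0.047p}.$$

In the Theorem the new orbits gain a stable direction. They can also *lose* one, as in Ref. [7], and the transversal dynamics need not be singular.

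**Corollary.** *Let $1\le\nu<N_\perp$. There is an open set of families with invertible $\mathbf A$, containing real-analytic ones, with the following properties. For $\alpha\le\alpha_c$, all periodic orbits have index $\nu$, with transversal exponents uniformly bounded away from zero. For every slightly larger $\alpha$, indices $\nu$ and $\nu+1$ coexist. The bounds (7) and (8) hold for the orbits whose index is not $\nu$.*

The mechanism is easiest to see for $N_\perp=1$. Multiplying (B) around a periodic orbit cancels the heights, so the orbit is transversely unstable however close it comes to the zero of $h$. That zero touches the attractor on the floor, and an orbit of period $n$ stays at height at least of order $\lambda^n$. When the zero has penetrated to a depth $\epsilon$, only orbits with $\lambda^n\lesssim\epsilon$ can reach it. Condition (C) ensures that one of them passes close enough to become stable.

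## IV. TRANSVERSAL EXPONENTS UP TO THE ONSET

Fix a small $\delta>0$ and put $\lambda_\pm=\lambda\pm\delta$ and $m=2-\delta$, with $m\lambda_->1$. We choose $\delta$ first, then $\alpha_1$, then $\eta$. Positive constants $C,c$ may change from line to line, but do not depend on $\eta$, $\alpha$ or orbit lengths. A prime on a function denotes composition with $f$.

**Lemma 1.** *(a) For each $\alpha$, the two-sided orbits $(\xi_i)$ of $f$ in $\mathcal N$ correspond bijectively to the two-sided orbits $(\theta_i)$ of the Bernoulli map. The correspondence commutes with the shift and is continuous in $\alpha$. Each orbit is $C\eta$-close to its counterpart for $f_0$. If $|\theta_i-\tilde\theta_i|\le\frac18$ for $i_1\le i\le i_2$, then in that range*

$$|\xi_i-\tilde\xi_i|\le C(\lambda_+^{\,i-i_1}+m^{\,i-i_2}).\tag{9}$$

*(b) There is a uniformly Lipschitz floor $V(x,\alpha)$ such that the height $W=y-V$ satisfies*

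$$W'=(\lambda+O(\eta))W+\Delta(x,\alpha).\tag{10}$$

*As $\eta\to0$, $V\to V_0$ and $\Delta\to\Delta_0$ uniformly, and the Lipschitz constant of $V$ in $\alpha$ tends to zero. The function $\Delta$ vanishes on an interval $I$ tending to $[-\frac7{32},\frac7{32}]$. It satisfies $\Delta\ge c\,\mathrm{dist}(x,I)$ everywhere, and $\Delta\ge w_0>0$ for $|x|\ge0.23$.*

By (a), the attractor $\Omega=\bigcap_nf^n(\mathcal N)$ is transitive and has dense periodic orbits. By (b), it lies in the forward-invariant region $\mathcal R=\{W\ge0\}$. Every nonzero periodic orbit of the Bernoulli map visits $|\theta|\ge\frac14$. Therefore every orbit of $f$ of period $n$, other than the fixed point $P$, satisfies

$$W\ge w_0\lambda_-^{\,n}\quad\text{at all its points.}\tag{11}$$

We now isolate the zero of $h$. Condition (B) implies $\partial_yh(\xi_0)\Delta_0(x_0)\ge\mu_0$. Choose $\chi<\partial_yh(\xi_0)$ and $\mu_1>\mu$ with $\chi\Delta_0(x_0)>\mu_1$. Take a box

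$$\mathcal Z=\{x\in J,\ 0\le W\le w_1\},$$

where $J\subset(\frac14,\frac7{16})$ is a compact interval around $x_0$ and $w_1<w_0$. For a small enough box we have on $\mathcal Z$

$$\partial_yh\ge\chi+c,\qquad \partial_\alpha h\le-c,\qquad \chi W'\ge\mu_1 .$$

For small $\alpha_1$ and $\eta$, condition (A) gives $h\ge h_*>0$ on $\mathcal R\setminus\mathcal Z$.

Write

$$\mathbf A=\begin{pmatrix}a&\mathbf b^T\\ \mathbf c&\mathbf D\end{pmatrix}.$$

For $N_\perp=1$ only $a$ is present. The next lemma supplies an effective scalar multiplier in every dimension.

**Lemma 2.** *After a Lipschitz change of transversal basis, which keeps $\mathbf A$ $C\eta$-close, we have $|\mathbf c|\le C\eta W'$ on $\mathcal R$. There is then a function $\boldsymbol\tau(\xi,\alpha)$ on $\{W>0\}$, with $|\boldsymbol\tau|\le1$ and local Lipschitz constant at most $1/W$, such that*

$$\ell=(W,\boldsymbol\tau^T),\qquad G=W'a+\mathbf c\cdot\boldsymbol\tau'$$

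*satisfy*

$$\ell'\mathbf A=(G/W)\,\ell\qquad\text{wherever }G\ge\mu W.\tag{12}$$

Put $H=G/W'$, so that $|H-h|\le C\eta$. On $|x|\ge0.23$ we have $W'\ge w_0$. There $H$ extends to the floor, and $H-h$ has Lipschitz constant at most $C\eta$. Define

$$\Gamma(\alpha)=\min_{x\in J}H(x,V(x,\alpha),\alpha).$$

This function decreases with slope between $-C$ and $-c$, and $\Gamma(\alpha_0)\to0$ as $\eta\to0$. **We define $\alpha_c$ as its unique zero.** We claim that, on $\{W>0\}$,

$$G\ge\mu W\qquad\text{whenever }W\ge C_1(\alpha-\alpha_c),\tag{13}$$

for a constant $C_1$.

On $\mathcal Z$ we have $H\ge\Gamma+\chi W$. Thus $G\ge\mu_1W-C\max\{0,\alpha-\alpha_c\}$, which proves the claim there.

Outside $\mathcal Z$, the inequality $G\ge\mu W$ holds without restriction. Otherwise, let $\eta,\alpha_1\to0$ and take a limit point $\xi\in\mathcal R_0\setminus\{\xi_0\}$ of points where it fails. There are two cases.

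- If $W_0(f_0\xi)>0$, the limit gives $0<h\cdot(W_0\circ f_0)\le\mu W_0$, contradicting (B).
- If $W_0(f_0\xi)=0$, then $\xi$ lies on the floor with $|x|\le\frac7{32}$. There (B) gives $h\ge\mu_0/\lambda$ by continuity. Since $W'\ge(\lambda-C\eta)W$, we get $HW'>\mu W$ along the sequence, again a contradiction.

This proves (13).

If $G\ge\mu W$ around an orbit of period $n$, Eq. (12) shows that $\ell$ is a left eigenvector of $\mathbf M$ with eigenvalue at least $\mu^n$. The matrix $\mathbf A$ is $C\eta$-close to one of rank at most one, so $\|\wedge^2\mathbf A\|\le C\eta$. Hence all eigenvalues of $\mathbf M$ except the largest have modulus at most $(C\eta)^{n/2}\le e^{-n}$. At $P$, the largest eigenvalue is close to $h(0,0,\alpha_0)\ge\mu_0/\lambda$, for all parameters considered.

This proves (i). Combining (11) and (13), we also find that every orbit of period $n$ has index one as long as

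$$C_1(\alpha-\alpha_c)\le w_0\lambda_-^{\,n}.\tag{14}$$

For small $\delta$, this gives the lower bounds in (7) and (8).

## V. PERIODIC ORBITS PAST THE ONSET

Let $J^+\subset(\frac14,\frac7{16})$ be a compact interval containing $J$ in its interior. Take large integers $j,k$ and an integer $L\ge0$, and put $K=k+2L$ and $n=j+K$. For a binary word $\omega$ of length $j-1$, let $(\zeta_i)$ be the periodic orbit of $f$ coded by the repeating binary expansion

$$\theta_0=0.\overline{\omega\;1\;(01)^L\;0^k}.\tag{15}$$

We use only words for which $\theta_0\in J^+$. Before time zero, such an orbit follows the period-two orbit for $2L$ steps and then descends towards the floor for $k$ steps.

For $1\le i\le k$ we have $\theta_{-i}=\theta_0/2^i$, so the $x$-coordinate of $\zeta_{-i}$ lies in $I$. Two different consecutive digits force $|\theta|\ge\frac14$, so $W(\zeta_i)\ge w_0$ for $-K\le i\le-k$. Consequently,

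$$\zeta_{-K},\dots,\zeta_{-1}\notin\mathcal Z,\qquad W(\zeta_0)\le C\lambda_+^k,\qquad W(\zeta_i)\ge w_0\lambda_-^{\,i-1}\ \ (i\ge1).\tag{16}$$

Define slopes along the orbit by

$$\mathbf s_{-K}=0,\qquad \mathbf s_{i+1}=\frac{\mathbf c+\mathbf D\mathbf s_i}{a+\mathbf b\cdot\mathbf s_i}\bigg|_{\zeta_i}\quad(-K\le i<0),\tag{17}$$

and set

$$\Theta=\ell(\zeta_1)\mathbf A(\zeta_0)\binom{1}{\mathbf s_0},\qquad \mathbf B=\mathbf A(\zeta_{-1})\cdots\mathbf A(\zeta_{-K}).$$

The number $\Theta$ measures how much of the incoming unstable direction survives the passage at time zero. Let $h_+=h_{\max}+\delta$, which bounds $\|\mathbf A\|$ on $\mathcal R$.

**Lemma 3.** *We have $|\mathbf s_i|\le W(\zeta_i)$ and $|\Theta-G(\zeta_0)|\le W(\zeta_0)$. If also $w_0\lambda_-^{\,j}\ge C_1(\alpha-\alpha_c)$, then*

$$\|\mathbf M\|\le C\|\mathbf B\|\,h_+^j\,|\Theta|+Ch_+^n(C\eta)^{\min\{j-1,K\}},\tag{18}$$

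*where $\mathbf M$ is the product over $n$ steps starting at $\zeta_{-K}$.*

In both applications below, $j$ and $K$ exceed a fixed fraction of $n$. The last term in (18) is then at most $Ce^{-n}$ for small $\eta$.

**Varying the word.** Read $\omega$ as an integer and increase it by one. Then $\theta_0$ changes by at most $2^{2-j}$, and the two Bernoulli orbits stay within $\frac18$ of each other for $-K\le i\le j-5$. Put

$$\rho=\lambda_+^K+m^{-j}.$$

By (9), $\zeta_i$ changes by at most $C\rho\lambda^{-|i|}$ for $-K\le i\le1$. The right side of (17) has Lipschitz constant $C\eta$ in both the point and the slope, so $\mathbf s_0$ changes by at most $C\rho$. Since $\ell$ is Lipschitz on $\{W\ge w_0\}$, **$\Theta$ changes by at most $C\rho$.**

As $\omega$ increases, the $x$-coordinate of $\zeta_0$ crosses $J$ in steps of at most $C\rho$. For the first word it lies outside $J$, so $H(\zeta_0)\ge h_*/2$ and $\Theta>0$. For some word it lies within $C\rho$ of the point where the minimum $\Gamma(\alpha)$ is attained. If $\epsilon=\alpha-\alpha_c>0$, that word has

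$$H(\zeta_0)\le-c\epsilon+C(\rho+\lambda_+^k).$$

By Lemma 3 and (16), some word therefore has $\Theta<0$ as soon as

$$\epsilon\ge C_2(\lambda_+^k+m^{-j}),\tag{19}$$

for a constant $C_2$. Under this condition $\Theta$ changes sign, and so some word has $|\Theta|\le C\rho$.

**Proof of (ii).** Given a small $\epsilon>0$, choose

- the largest $j$ with $w_0\lambda_-^{\,j}\ge C_1\epsilon$;
- the least $k$ with $2C_2\lambda_+^k\le\epsilon$;
- the least $L$ with $\lambda_+^{k+2L}\le m^{-j}$.

Since $m\lambda_->1$, we have $m^{-j}=o(\epsilon)$. Thus (19) holds, and some word has $|\Theta|\le Cm^{-j}$. With $t=\ln(1/\epsilon)/\sigma$, up to bounded terms,

$$j=(1+O(\delta))t,\qquad k=(1+O(\delta))t,\qquad K=(1+O(\delta))\,t\ln2/\sigma.\tag{20}$$

During the alternating part of (15), Eq. (9) bounds the sum of the distances from the period-two orbit by a constant. Also $h_Q>1$ by (B). Hence $\|\mathbf B\|\le Ch_+^k(h_Q+\delta)^K$, and

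$$\ln\big(\|\mathbf B\|h_+^j|\Theta|\big)\le t\ln2\left[\frac{2\ln h_{\max}}{\ln2}+\frac{\ln h_Q}{\sigma}-1+O(\delta)\right]+C .$$

For small $\delta$ the bracket is negative, by (C). Equation (18) then gives $\|\mathbf M\|<e^{-\kappa n}$, with a fixed $\kappa>0$, for all sufficiently small $\epsilon$. This orbit has index zero, and (20) gives the upper bound in (7). ∎

**Proof of (iii).** Given a large $p$, take

$$L=0,\qquad k=\left\lceil \frac{p\ln m}{\ln m+\ln(1/\lambda_+)}\right\rceil,\qquad j=p-k .$$

Then $\lambda_+^k$ and $m^{-j}$ are comparable, and both are at most $Ce^{-(1-O(\delta))\sigma_*p}$. The word (15) contains a one and a run of more than $p/2$ zeros, so its least period is $p$.

At $\alpha^+=\alpha_c+C_2(\lambda_+^k+m^{-j})$ some word has $\Theta<0$. Keep this word fixed. At $\alpha=\alpha_0-\alpha_1$ the function $H$ has a positive lower bound, so $\Theta>0$ for large $p$. By continuity, $\Theta=0$ at some parameter below $\alpha^+$.

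The hypothesis of (18) holds at that parameter, because $m\lambda_->1$. Hence $\|\mathbf M\|\le Ce^{-p}<1$, and $\alpha_{\rm first}(p)<\alpha^+$. ∎

The effect need not be confined to the invariant subspace. Couple (2) and (6) to the circle map

$$z\mapsto2z+\frac{h-2}{2\pi}\sin2\pi z\pmod 1 .$$

Its derivative equals $h$ at $z=0$ and is at least $h$ everywhere, since $h<2$. Thus (i) and the lower bounds hold for all periodic orbits in the trapping region $\mathcal N\times(\mathbb R/\mathbb Z)$. In this model, $\alpha_c$ is the onset of UDV for the entire attracting set.

## VI. INVERTIBLE TRANSVERSAL DYNAMICS

We now prove the Corollary. First let $N_\perp=\nu+1$. For small $\beta>0$, the matrix

$$\mathbf A_\beta=\begin{pmatrix}h&-\beta\\ \beta&0\end{pmatrix}\oplus\beta\,\mathbf I_{\nu-1}$$

is invertible and satisfies the hypotheses of the Theorem.

Replacing $\mathbf A$ by $(\mathbf A^T)^{-1}$ replaces $\mathbf M$ by $(\mathbf M^T)^{-1}$, and so reverses the sign of every transversal exponent. This operation is a homeomorphism of the space of invertible Lipschitz families. It turns indices one and zero into indices $\nu$ and $\nu+1$. A neighborhood of $\mathbf E=(\mathbf A_\beta^T)^{-1}$ therefore has the required properties.

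For larger $N_\perp$, consider matrices with blocks $\mathbf E_{ij}$ that are Lipschitz-close to $\mathbf E\oplus0$. The equation

$$\mathbf T=(\mathbf E_{11}+\mathbf T'\mathbf E_{21})^{-1}(\mathbf E_{12}+\mathbf T'\mathbf E_{22})$$

defines a uniform contraction that preserves a small Lipschitz ball, so it has a small Lipschitz solution. In the coordinates $(\mathbf z_1+\mathbf T\mathbf z_2,\mathbf z_2)$ the matrix is block triangular.

Its first diagonal block, $\mathbf E_{11}+\mathbf T'\mathbf E_{21}$, is Lipschitz-close to $\mathbf E$. The second, $\mathbf E_{22}-\mathbf E_{21}\mathbf T$, is small and contributes only uniformly negative exponents. A neighborhood of $\mathbf E\oplus\beta_1\mathbf I$, for small $\beta_1>0$, thus proves the Corollary. ∎

The restriction $\nu\ge1$ is necessary. We use a theorem of Kalinin (Ref. [18], Theorem 1.3) on invertible Hölder cocycles over a homeomorphism with the closing property. It implies that, if all periodic exponents are at most $-\kappa$, then products of length $n$ have norm at most $Ce^{-\kappa n/2}$.

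By Lemma 1(a), this applies to our systems through their two-sided binary coding. A uniform gap with index zero would therefore make all products of some fixed length contractions on $\Omega$. That property persists for nearby parameters, so UDV cannot set in.

## VII. CONCLUSIONS

The infinite-period onset of UDV reported in Ref. [7] does not require a discontinuity or a fine tuning of the system. It occurs on an open set of smooth families with an invariant subspace, in every transversal dimension. In these families the period grows like $\ln(1/\epsilon)$, and the thresholds $\alpha_{\rm first}(p)$ converge exponentially. The extremal transversal exponent of the periodic orbits jumps across zero at the onset, while every fixed periodic orbit remains hyperbolic through it.

Two limits should be noted. First, we have determined the orders of growth in (7) and (8), but the upper and lower constants do not coincide. Second, the chaotic set already has an unstable transversal direction before the onset, unlike the models of Ref. [7]. For invertible transversal dynamics, Sec. VI shows that this is unavoidable whenever the exponents keep a uniform gap at the onset.

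## APPENDIX: Proofs of the lemmas

### Lemma 1

(a) Write $f=f_0+(g_1,g_2)$ and $x_i=\theta_i+u_i$. The orbit equations are

$$u_i=\tfrac12[u_{i+1}-g_1(\xi_i)],\qquad y_{i+1}=\lambda y_i+\sin^2\pi x_i+g_2(\xi_i).$$

Consider sequences with $|u_i|\le\eta$ and $\xi_i\in\mathcal N$. On them, the right sides define a contraction for the norm $\sup_i\max\{S|u_i|,|y_i|\}$, where $S=2\pi/\delta$. This gives existence, uniqueness, continuity in $\alpha$ and $C\eta$-closeness. Conversely, given an orbit of $f$, the points

$$\theta_i=x_i+\sum_{l\ge0}2^{-l-1}g_1(\xi_{i+l})$$

form the only Bernoulli orbit that stays this close to it.

For the two orbits in (9), let $d_i$ and $e_i$ be their distances in $x$ and $y$. Then

$$d_{i+1}\ge(2-\eta)d_i-\eta e_i,\qquad e_{i+1}\le(\lambda+\eta)e_i+(\pi+\eta)d_i .$$

The cone $e\le Sd$ is forward invariant, and inside it $d_{i+1}\ge md_i$. Outside it, $e_{i+1}\le\lambda_+e_i$. These two estimates give (9). The same cone, together with $\det Df=2\lambda+O(\eta)$, shows that all periodic orbits of $f$ are saddles.

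(b) By the unstable manifold theorem with parameters [19], the unstable manifold of $P$ contains a graph $y=U_f(x,\alpha)$ over $|x|\le\frac12$. As $\eta\to0$, $U_f$ tends to $U$ in $C^1$. Put

$$V=\min\{U_f,U(7/16)\},\qquad \Delta(x,\alpha)=W(f(x,V(x,\alpha))).$$

The function $V$ is constant near $x=\pm\frac12$, so it is Lipschitz on the circle. Comparing the images of $(x,y)$ and $(x,V)$ gives (10).

For $|x|\le0.24$, the image of $(x,V)$ lies on the graph of $U_f$, at an abscissa $\hat x$ close to $2x$. Therefore $\Delta=\max\{0,U_f(\hat x,\alpha)-U(7/16)\}$. The derivative of $U$ does not vanish on $0.4\le|x|\le\frac12$, which gives the interval $I$ and the linear lower bound. For $|x|\ge0.23$, use (4) and uniform convergence. ∎

### Lemma 2

The preimage of the graph of $U_f$ along the unstable manifold has $|x|\le\frac14+o(1)$, so it avoids $\mathcal Z$. There the slope transformation

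$$\mathbf s\mapsto\frac{\mathbf c+\mathbf D\mathbf s}{a+\mathbf b\cdot\mathbf s}$$

has size and Lipschitz constant at most $C\eta$ for bounded $\mathbf s$. The contraction principle gives an invariant slope $\mathbf s(x,\alpha)$ along this graph, with Lipschitz norm at most $C\eta$.

Multiply $\mathbf s$ by a cutoff equal to one on $|x|\le0.47$ and zero near $\pm\frac12$. Use $(1,\mathbf s)^T$ as the first basis vector. In the new basis $\mathbf c$ vanishes on the floor over $I$. By Lemma 1(b),

$$|\mathbf c|\le C\eta\,[W+\mathrm{dist}(x,I)]\le C\eta W'.$$

Now consider functions $\boldsymbol\tau$ on $\{W>0\}$ with $|\boldsymbol\tau|\le1$ and $|\nabla\boldsymbol\tau|\le1/W$. Here $|\nabla\cdot|$ denotes the local Lipschitz constant in $(\xi,\alpha)$. These functions form a complete space for the distance $\sup W|\boldsymbol\tau_1-\boldsymbol\tau_2|$. Define

$$\mathcal T\boldsymbol\tau=q\,\mathbf v,\qquad q=\frac{W}{\max\{G,\mu W\}},\qquad \mathbf v=W'\mathbf b+\mathbf D^T\boldsymbol\tau'.$$

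We have $|\nabla\boldsymbol\tau'|\le C/W'$ and $|\mathbf c|\le C\eta W'$, so $|\nabla G|\le C$. Using $W'\ge\lambda_-W$, we obtain

$$0<q\le1,\qquad|\nabla q|\le C/W,\qquad|\mathbf v|\le C\eta,\qquad|\nabla\mathbf v|\le C\eta/W .$$

Thus $\mathcal T$ maps the space into itself.

For two functions at distance $d$, the values of $G$ differ by at most $C\eta d$. The values of $q$, and those of $\mathbf v$, differ by at most $C\eta d/W$. Hence $\mathcal T$ is a contraction, and we take $\boldsymbol\tau$ to be its fixed point.

Direct multiplication gives $\ell'\mathbf A=(G,\mathbf v^T)$. Where $G\ge\mu W$ we have $\boldsymbol\tau=W\mathbf v/G$, which is (12). ∎

### Lemma 3

Write $W_i=W(\zeta_i)$. By (16), $h\ge h_*$ at the points used in (17). Induction then shows that the denominators there exceed $h_*/2$ and that

$$|\mathbf s_{i+1}|\le C\eta(W_{i+1}+W_i)\le W_{i+1}.$$

Since $\Theta=G(\zeta_0)+\mathbf v(\zeta_0)\cdot\mathbf s_0$ and $|\mathbf v|\le C\eta$, the first assertion follows.

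Factor $\mathbf M=\mathbf F\,\mathbf A(\zeta_0)\,\mathbf B$, where $\mathbf F=\mathbf A(\zeta_{j-1})\cdots\mathbf A(\zeta_1)$. Let $\mathbf e_1$ be the first basis vector and $\mathbf u=(1,\mathbf s_0)^T$.

The vector $\mathbf B\mathbf e_1$ is parallel to $\mathbf u$ and has length at least $(h_*/2)^K$. For a unit vector $\mathbf z$ we have $|\mathbf B\mathbf z\wedge\mathbf B\mathbf e_1|\le(C\eta)^K$. Orthogonal projection on $\mathbf u$ therefore gives

$$\mathbf B\mathbf z=t\,\mathbf u+\mathbf r,\qquad|t|\le\|\mathbf B\|,\qquad|\mathbf r|\le(C\eta)^K.\tag{21}$$

Since $W_1\ge w_0$, we can also write

$$\mathbf A(\zeta_0)\mathbf u=(\Theta/W_1)\,\mathbf e_1+\mathbf w,\qquad\ell(\zeta_1)\mathbf w=0,\qquad|\mathbf w|\le C.\tag{22}$$

By the hypothesis, (13) and (16), identity (12) holds at $\zeta_1,\dots,\zeta_{j-1}$. Hence

$$\ell(\zeta_j)\mathbf F\mathbf w=0,\qquad \ell(\zeta_j)\mathbf F\mathbf e_1\ge w_0 .$$

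As $|\ell|\le C$, the distance from $\mathbf F\mathbf e_1$ to the kernel of $\ell(\zeta_j)$ is at least $c$. It follows that

$$|\mathbf F\mathbf w|\le C\,|\mathbf F\mathbf w\wedge\mathbf F\mathbf e_1|\le C(C\eta)^{j-1}.\tag{23}$$

Combining (21)–(23) with $\|\mathbf F\|\le h_+^{j-1}$ and $\|\mathbf B\|\le h_+^K$ gives (18). For $N_\perp=1$ the vectors $\mathbf r$ and $\mathbf w$ vanish, and the same bound holds. ∎

---

[1] R. Abraham and S. Smale, Proc. Sympos. Pure Math. **14**, 5 (1970).

[2] E. J. Kostelich, I. Kan, C. Grebogi, E. Ott, and J. A. Yorke, Physica D **109**, 81 (1997).

[3] S. P. Dawson, C. Grebogi, T. Sauer, and J. A. Yorke, Phys. Rev. Lett. **73**, 1927 (1994).

[4] S. C. Venkataramani, B. R. Hunt, and E. Ott, Phys. Rev. E **54**, 1346 (1996).

[5] Y. Saiki, M. A. F. Sanjuán, and J. A. Yorke, arXiv:1802.04777.

[6] K. T. Alligood, E. Sander, and J. A. Yorke, Phys. Rev. Lett. **96**, 244103 (2006).

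[7] R. F. Pereira, S. E. de S. Pinto, R. L. Viana, S. R. Lopes, and C. Grebogi, Chaos **17**, 023131 (2007); arXiv:0911.2439.

[8] B. R. Hunt and E. Ott, Phys. Rev. Lett. **76**, 2254 (1996).

[9] T. Bousch, Ann. Inst. H. Poincaré Probab. Statist. **36**, 489 (2000).

[10] G. Contreras, Invent. Math. **205**, 383 (2016).

[11] Z. Hao, I. Koval, and Z. Li, arXiv:2611.34744.

[12] Y. Cao, S. Luzzatto, and I. Rios, arXiv:math/0306041 and arXiv:math/0502235.

[13] R. Velozo, arXiv:1807.11335.

[14] N. K. Gavrilov and L. P. Shilnikov, Math. USSR Sb. **17**, 467 (1972).

[15] A. Avila, J. Bochi, and J.-C. Yoccoz, Comment. Math. Helv. **85**, 813 (2010).

[16] J. Bochi and I. D. Morris, arXiv:1309.0319.

[17] J. L. Kaplan and J. A. Yorke, Lecture Notes in Math. **730**, 204 (1979).

[18] B. Kalinin, Ann. of Math. **173**, 1025 (2011).

[19] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583** (Springer, 1977).
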